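# Faster join nodes for weighted connectivity problems parameterized by treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a tree decomposition of width $t$, we solve weighted Steiner Tree and weighted Feedback Vertex Set deterministically in time $7^t t^{O(1)}n$. The best previous base was $8.136$, even with the 2026 bound $\omega\le 9/4$ on the matrix multiplication exponent. With randomization we reach base $5.757$, which matches the best known bound for pathwidth. For Traveling Salesman we lower the base from $9.363$ to $9.116$ deterministically and to $8.465$ with randomization. The weights are arbitrary in all cases.

## 1. Previous work and results

The input is a weighted $n$-vertex graph with a tree decomposition of width $t$. Adding or comparing two weights costs one step.

Bodlaender, Cygan, Kratsch and Nederlof [1] gave the first single-exponential algorithms for connectivity problems with arbitrary weights. Their bottleneck is the join node. Fomin, Lokshtanov, Panolan and Saurabh [2] sped up the join for Steiner Tree and Feedback Vertex Set. To my knowledge, the only later progress on these bounds, deterministic or randomized, has come from faster matrix multiplication.

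**Theorem 1.** For the bases $c$ in the last two columns below, the problems can be solved deterministically in time $c^t t^{O(1)}n$, and by a randomized algorithm in time $c^t t^{O(1)}n\log n$ with error probability at most $1/n$, respectively.

| Weighted problem | [1] | Best previous | **New, deterministic** | **New, randomized** |
|---|---|---|---|---|
| Steiner Tree, Feedback Vertex Set | $10.514$ | $1+3\cdot2^{\omega-1}<8.136$ [2] | $\mathbf{7}$ | $1+2^\omega<\mathbf{5.757}$ |
| Traveling Salesman | $9.363$ | $5+2^{(\omega+2)/2}<9.363$ [1] | $\mathbf{9.116}$ | $5+2\sqrt3<\mathbf{8.465}$ |

All earlier bounds are evaluated at $\omega=9/4$. The bound of [2] would reach $7$ only if $\omega=2$. The base $1+2^\omega$ is the one that [1] obtains for path decompositions, which have no join nodes.

The main new step is to replace Gaussian elimination over $\mathbb F_2$ by a low-precision test with a positive definite real quadratic form. This test can exploit sparsity deterministically.

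**Scope.** I do not improve the pathwidth bounds or the counting bounds. For unweighted problems, better bases are known from Cut&Count [3] (randomized) and from Włodarczyk's algorithms [4] (deterministic, including counting). Those methods pay a pseudo-polynomial factor for weights. Recent $2^{o(n)}$-time algorithms such as [5] give no bound of the form $c^t n^{O(1)}$.

## 2. Preliminaries

The notation $\tilde O$ hides factors polynomial in $t$. All ground sets have size at most $t+3$. All dimensions and list lengths are $2^{O(t)}$.

### 2.1 Cited results

**(A)** The matrix multiplication exponent is at most $9/4$ over every field [6,7]. From now on, fix $\omega=2.25001$.

**(B)** In characteristic zero, the rectangular exponents satisfy $\omega(1,0.465,1)=2$ and $\omega(1,0.709,1)<2.092$ [8].

The function $\mu\mapsto\omega(1,\mu,1)$ is convex, and both points in (B) lie strictly below the line $1.825+0.378\mu$. Hence, for $m\le\lceil d^{0.709}\rceil$, multiplying a $d\times m$ by an $m\times d$ integer matrix with $O(t)$-bit entries takes time
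$$\mathsf M(d,m)=\tilde O\big(d^{2.001}+d^{1.825}m^{0.378}\big).\tag{1}$$
Here fixed rational bilinear algorithms are applied recursively to depth $O(t)$, so intermediate numbers have $t^{O(1)}$ bits.

**(C)** The *greedy basis* of a sequence of vectors consists of those outside the span of their predecessors. For $M$ vectors in $\mathbb F_2^D$, it can be found in time $\tilde O((M+D)D^{\omega-1})$ [1, Lemma 3.15].

**(D)** Let $U$ be an ordered set of even size $u\ge2$. For perfect matchings $a,Q$ on $U$, let $\mathrm{ham}(a,Q)$ be $1$ if together they form a single cycle, and $0$ otherwise. Cygan, Kratsch and Nederlof [9] give an explicit family $\mathcal X$ of $2^{u/2-1}$ perfect matchings, with an involution $X\mapsto\bar X$, such that
$$\mathrm{ham}(a,Q)\equiv\sum_{X\in\mathcal X}\mathrm{ham}(a,X)\,\mathrm{ham}(\bar X,Q)\pmod 2 .$$
In each $X\in\mathcal X$, exactly one edge leaves each odd-length prefix of $U$.

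### 2.2 Representation

Consider a family of weighted objects and a collection of tests. A subfamily *represents* the family if, for every test, the least weight of a passing object is the same in both. Representation is transitive and respects unions.

Suppose each object has a vector, and passing a test means that some linear functional, depending on the test, is nonzero on that vector. Sort the objects by weight. The first object passing a test lies outside the span of its predecessors. Therefore the greedy basis represents the family.

**Matchings.** A perfect matching $a$ on $U$ passes the test $Q$ if $\mathrm{ham}(a,Q)=1$. Call a family of matchings *small* if it has at most $2^{u/2}$ members. By (C) and (D), any $M$ matchings can be reduced to a small representing subfamily in time
$$\tilde O\big((M+2^{u/2})\,2^{(\omega-1)u/2}\big).\tag{2}$$
If $u=0$, we keep one lightest member.

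**Forests.** Let $|U|=k\ge1$. For multigraphs $F,Q$ on $U$, write $F+Q$ for the disjoint union of their edges. Isolated vertices count as components. A forest $F$ passes the test $Q$ if $F+Q$ is a spanning tree on $U$.

In the exterior algebra over $\mathbb Z$ with generators $e_x$ for $x\in U$, put
$$v(F)=\prod_{xy\in F}(e_x-e_y),$$
using any order and orientation of the edges. We regard $v(F)$ as a vector indexed by the subsets of $U$. It is zero if $F$ contains a cycle.

The edge vectors of any tree on a set $C$ form a basis of the zero-sum integer vectors on $C$. So their product is independent of the tree up to sign. Taking a star shows that it equals $\sum_{x\in C}\pm e_{C-x}$.

Thus, for a forest with $r$ edges, $v(F)$ has entries in $\{0,\pm1\}$ and is supported on $r$-element sets. Its number of nonzero entries is
$$\prod_{\text{components }C}|C|\le\min\{2^r,\,3^{k/3}\},\tag{3}$$
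because $|C|\le2^{|C|-1}$ and $|C|\le3^{|C|/3}$. These entries can be listed in time $\tilde O(1)$ each.

Fix $x_0\in U$. The coefficient of $e_U$ in $v(F)v(Q)e_{x_0}$ is $\pm1$ if $F+Q$ is a spanning tree, and $0$ otherwise. Hence each test $Q$ has a vector $q$ with entries in $\{0,\pm1\}$ such that
$$|\langle q,v(F)\rangle|=[F\text{ passes }Q].\tag{4}$$

Call a family of forests *small* if, for every $r$, at most $\binom kr$ members have $r$ edges. Applying (C) to the vectors $v(F)\bmod2$ reduces any $\tilde O(2^k)$ forests to a small representing subfamily in time $\tilde O(2^{\omega k})$.

## 3. Reduction to join nodes

We recall the standard dynamic programs.

**Trees.** Consider the following problem. We are given vertex and edge weights of either sign, a vertex set $K$, a vertex $z\in K$, and a set of *forced* edges. A solution is a tree subgraph that contains $K$ and all forced edges between its vertices. We seek a lightest solution.

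Steiner Tree is the case without forced edges. For Feedback Vertex Set, negate the vertex weights and force all edges. Then add a new vertex $z$, joined to every vertex by an unforced edge, and let $K=\{z\}$. All other weights are zero.

Put $z$ in every bag. Make the decomposition nice, with introduce-edge nodes as in [1], and with root and leaf bags $\{z\}$. It has $t^{O(1)}n$ nodes. Let $G_x$ be the subgraph introduced in the subtree of node $x$.

A *partial solution* at $x$ is a forest in $G_x$ such that:

- it contains $K\cap V(G_x)$;
- it contains all forced edges of $G_x$ between its vertices;
- each of its components meets the bag.

Its *state* is its set $U$ of bag vertices. Its *trace* is a forest on $U$ that connects the same pairs. Its weight counts its edges and its vertices outside the bag.

**Tours.** Assume $n\ge3$. Split one vertex into nonadjacent twins $z',z''$. A solution is a Hamiltonian path from $z'$ to $z''$. Put both twins in every bag, with root and leaf bags $\{z',z''\}$.

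A partial solution at $x$ is a set of disjoint paths in $G_x$ in which every forgotten vertex has degree two. Its state is its degree vector on the bag. Its trace is the matching that pairs the ends of each path, on the set $U$ of degree-one vertices. If $U=\emptyset$, the only partial solution is the empty one.

**The algorithm.** Process the nodes bottom-up. At each node, form all valid extensions or unions of the children's stored partial solutions. For every state, store a small representing subfamily of these candidates. Only states, traces and weights are needed for this.

**Correctness.** Let $T$ be a solution and $x$ a node. The part of $T$ outside $G_x$ has a trace $Q$ on $U$. For tours, we count an additional edge $z'z''$ as outside. The restriction of $T$ to $G_x$ passes $Q$. Replacing it by any partial solution with the same state that passes $Q$ gives another solution.

We maintain this invariant: *some optimal solution has a stored restriction at every processed node whose parent is not yet processed.*

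When $x$ is processed, the restriction of that solution to $G_x$ is a candidate. By representation, it can be replaced by a stored partial solution of no greater weight. This does not change the restrictions to disjoint subtrees, which share with $G_x$ no edges and only bag vertices. So the invariant holds, and the root stores an optimum.

**Running time.** At a non-join node, a state receives $O(2^{|U|})$ forests or $O(2^{|U|/2})$ matchings. Summing over states, the node costs $\tilde O((1+2^\omega)^t)$ for trees and $\tilde O((2+2^{\omega/2})^t)$ for tours. It remains to implement join nodes.

A randomized join only has to succeed with probability $1/2$ for each state, provided it always returns a small subfamily of the candidates. We repeat it $O(t+\log n)$ times and merge the outputs one at a time using §2.2. One successful run suffices, and a union bound gives total error at most $1/n$.

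## 4. Two ways to reduce sparse vectors

### 4.1 A deterministic sieve

The score below is an online ridge leverage score, bounded by the usual determinant argument [10]. Batched updates of an inverse are familiar from dynamic algorithms [11]. Because our tests are integral, rough scores give *exact* representation.

**Lemma 2.** Let $v_1,\dots,v_M\in\{0,\pm1\}^d$ each have at most $s$ nonzero entries, and let $1\le m\le d$. Suppose that any symmetric matrix $H$ with $O(t)$-bit fixed-point entries can be preprocessed in time $T_{\rm pre}$ so that each $v_i^\top Hv_i$ is computable in time $T_{\rm q}$. Then in deterministic time
$$\tilde O\Big(M(T_{\rm q}+ms+m^2)+d^2s+\frac dm\big(T_{\rm pre}+\mathsf M(d,m)\big)\Big)$$
one can select $\tilde O(d)$ of the vectors with the following property. For every $q\in\{0,\pm1\}^d$, the first $v_i$ with $\langle q,v_i\rangle\ne0$, if there is one, is selected.

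*Proof.* Scan the vectors in order. Put
$$G=\frac1d I+\sum_{w\text{ selected so far}}ww^\top .$$
The *score* of the current vector $v$ is $\sigma=v^\top G^{-1}v$. We compute an estimate $\tilde\sigma$ with $|\tilde\sigma-\sigma|\le1/4$, and select $v$ if $\tilde\sigma\ge3/4$.

**Correctness.** Suppose $v$ is the first vector not orthogonal to $q$. Then $q^\top Gq=\|q\|^2/d\le1$. By integrality and Cauchy–Schwarz,
$$1\le\langle q,v\rangle^2\le(q^\top Gq)(v^\top G^{-1}v)\le\sigma .$$
So $v$ is selected.

**Size.** Each selection multiplies $\det G$ by $1+\sigma\ge3/2$. After $J$ selections, the AM–GM inequality gives
$$(3/2)^J\le\det(dG)\le(\operatorname{tr}G)^d\le(1+Md)^d .$$
Hence $J=\tilde O(d)$.

**Computing scores.** Work in epochs of $m$ selections. Let $G_0$ be the value of $G$ at the start of the epoch, and let the columns of $V$ be the vectors selected since then. We store:

- a symmetric approximation $H$ of $G_0^{-1}$, initially $dI$, together with its preprocessing;
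- the exact product $W=HV$;
- a symmetric approximation $L$ of $(I+V^\top HV)^{-1}$.

For the current vector $v$, compute
$$y=W^\top v,\qquad \tilde\sigma=v^\top Hv-y^\top Ly .$$
This takes time $\tilde O(T_{\rm q}+ms+m^2)$.

If $v$ is selected, append $v$ to $V$ and $Hv$ to $W$, and replace $L$ by
$$\begin{pmatrix}L&0\\0&0\end{pmatrix}+\frac1{1+\tilde\sigma}\begin{pmatrix}-Ly\\1\end{pmatrix}\begin{pmatrix}-Ly\\1\end{pmatrix}^{\!\top}=\begin{pmatrix}L^{-1}&y\\y^\top&1+v^\top Hv\end{pmatrix}^{-1}.\tag{5}$$
This takes time $\tilde O(ds+m^2)$.

At the end of an epoch, replace $H$ by $H-WLW^\top$, preprocess it, and reset $V,W,L$ to empty matrices. There are $\tilde O(d/m)$ epochs. These costs add up to the claimed bound, provided $O(t)$ bits per number suffice.

**Precision.** Put $N=2Md$. Whenever $H$ or $L$ is updated, round its entries symmetrically to multiples of $\eta$. Here $\eta$ is a power of two of order $N^{-c}$, for a large absolute constant $c$. Define the errors
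$$\Delta=H^{-1}-G_0,\qquad E=L^{-1}-(I+V^\top HV).$$
The Woodbury identity gives exactly
$$H-WLW^\top=\tilde G^{-1},\qquad\text{where }\ \tilde G=G_0+\Delta+V(I+E)^{-1}V^\top .$$
In particular, $\tilde\sigma=v^\top\tilde G^{-1}v$.

Assume inductively that $\|\Delta\|,\|E\|\le N^{-5}$ in operator norm. The eigenvalues of $G$ and $G_0$ lie in $[1/N,N]$, and $\|V\|^2\le N$. Therefore
$$\|\tilde G-G\|\le\|\Delta\|+2N\|E\|.\tag{6}$$
It follows that $H,L,\tilde G$ are positive definite, and that they and their inverses have norm $N^{O(1)}$. We use the standard bound
$$\|(A+B)^{-1}-A^{-1}\|\le2\|A^{-1}\|^2\|B\|\qquad\text{if }\|A^{-1}\|\|B\|\le1/2 .$$
It shows that one rounding changes $H^{-1}$ or $L^{-1}$ by at most $N^{O(1)}\eta$.

The exact update (5) only pads $E$ with zeros. So $\|E\|\le mN^{O(1)}\eta$ throughout an epoch. At the end of an epoch, before rounding, the new $\Delta$ equals $\tilde G-G$. By (6), each epoch increases $\|\Delta\|$ by an *additive* term $N^{O(1)}\eta$.

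There are at most $M$ epochs, so all errors stay below $N^{O(1)}\eta$, with an exponent independent of $c$. For large $c$, this closes the induction and gives
$$|\tilde\sigma-\sigma|\le d\,\|\tilde G^{-1}-G^{-1}\|\le1/4 .$$
All stored numbers have $O(\log N)=O(t)$ bits. ∎

By (4), applying Lemma 2 to forests sorted by weight yields a representing subfamily.

### 4.2 A randomized filter

The next bound is essentially due to Storjohann and Yang [12]. We give a short proof using the sampling argument of Karger, Klein and Tarjan [13].

**Lemma 3.** Given $M$ vectors in $\mathbb F_2^D$ with $Z$ nonzero entries in total, one can select at most $D$ of them in time $\tilde O(M+Z+D^\omega)$ so that, with probability at least $3/4$, they form the greedy basis.

*Proof.* If the sequence is nonempty, sample each vector with probability $1/2$. Recursively find the greedy basis $b_1,\dots,b_r$ of the sample.

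Call a vector *light* if it is outside the span of the sampled vectors preceding it. Every member of the full greedy basis is light. Whether a vector is light is independent of whether it is sampled, and at most $D$ sampled vectors are light. So the expected number of light vectors is at most $2D$. We find them and apply (C).

To find them, extend $b_1,\dots,b_r$ to a basis and compute the dual basis $c_1,\dots,c_D$, in time $\tilde O(D^\omega)$. Choose random bits $\xi_l$ and compute all suffix sums $h_j=\sum_{l>j}\xi_lc_l$. Suppose exactly $j$ of $b_1,\dots,b_r$ precede $v$. Then $\langle h_j,v\rangle$ is a uniform bit if $v$ is light, and zero otherwise. Evaluating it takes one step per nonzero entry of $v$. Repeat the test $\lceil\log_2M\rceil+5$ times, with $M$ the original length.

Each vector occurs in two recursion levels in expectation, and the expected depth is $\tilde O(1)$. So the probability that some light vector is missed is at most $1/16$. A run with error-free tests has the claimed expected time. Aborting at eight times that bound adds at most $1/8$ to the failure probability. ∎

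## 5. Joining forests

By (3), evaluating a quadratic form at $v(F)$ directly can take $9^{k/3}>2^k$ steps. We first reduce this to $2^k$.

**Lemma 4.** A matrix $H$ indexed by the subsets of $U$, with $O(t)$-bit entries, can be preprocessed in time $\tilde O(4^k)$ so that $v(F)^\top Hv(F)$ is computable in time $\tilde O(2^k)$ for every forest $F$.

*Proof.* Work in the exterior algebra with generators $e_x,f_x$ for $x\in U$. Define a linear functional $\lambda$ and an element $\Psi(F)$ by
$$\lambda(e_Sf_T)=(-1)^{\binom{|S|}2}H_{S,T},\qquad \Psi(F)=\prod_{xy\in F}(e_x-e_y)(f_x-f_y).$$
Moving all $e$-factors to the left shows that $\lambda(\Psi(F))=v(F)^\top Hv(F)$.

Put $n_S=\prod_{x\in S}e_xf_x$, which is a central element. For a tree with vertex set $C$, we have the following identity (see also [14]):
$$\Psi=\sum_{x\in C}n_{C-x}-\sum_{\substack{x,y\in C\\x\ne y}}e_yf_x\,n_{C-x-y}.\tag{7}$$
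To prove it, note that $\Psi$ does not depend on the choice of tree, since the two signs cancel. Each monomial of $\Psi$ omits exactly one $e_x$ with $x\in C$. Using the star centred at $x$, the part that omits $e_x$ is
$$\prod_{y\ne x}e_y(f_y-f_x)=n_{C-x}-\sum_{y\ne x}e_yf_x\,n_{C-x-y}.$$
Summing over $x$ gives (7).

For all pairwise disjoint $S,T,Y\subseteq U$ and all $j\le k$, precompute
$$\zeta(S,T,Y,j)=\sum_{R\subseteq Y,\ |R|=j}\lambda\big(e_Sf_T\,n_{U\setminus(S\cup T\cup R)}\big).$$
One fast zeta transform [15] for each $(S,T,j)$ does this in total time $\tilde O(4^k)$.

Now expand $\Psi(F)$ as the product of (7) over the components. In each component, choose either the whole first sum or one term of the second sum. Let $\mathcal D$ be the set of components using the first sum. The resulting product is
$$\pm\,e_Sf_T\sum_R n_{U\setminus(S\cup T\cup R)},$$
where $R$ ranges over the sets consisting of one vertex from each member of $\mathcal D$. The sign and the disjoint sets $S,T$ are determined by the chosen terms.

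These sets $R$ are exactly the subsets of $\bigcup\mathcal D$ of size $|\mathcal D|$ that meet every member. By inclusion–exclusion, the value of $\lambda$ on the product is
$$\pm\sum_{\mathcal D'\subseteq\mathcal D}(-1)^{|\mathcal D\setminus\mathcal D'|}\,\zeta\big(S,T,\textstyle\bigcup\mathcal D',|\mathcal D|\big).$$
The total number of table lookups is $\prod_C\big(2+|C|(|C|-1)\big)$. This is at most $2^k$, because $2+c(c-1)=2\big(\binom c0+\binom c2\big)\le2^c$ for $c\ge1$. ∎

**Theorem 5.** Let $\mathcal A,\mathcal B$ be small families of weighted forests on a $k$-element set. Consider the family of all acyclic sums $a+b$ with $a\in\mathcal A$ and $b\in\mathcal B$, with weights added. A small representing subfamily can be computed

1. deterministically in time $\tilde O(6^k)$;
2. with probability at least $1/2$ in time $\tilde O(2^{\omega k})$.

*Proof of 1.* We use the decomposition into slices from [2] and apply the sieve twice.

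**Stage 1: slices.** Fix the edge counts $i$ of $a$ and $j$ of $b$, with $i+j<k$. By exchanging the roles of $\mathcal A$ and $\mathcal B$ for this pair of counts, assume $j\le i$.

The *slice* of $a$ consists of the sums $a+b$ with this fixed $a$. Contract the components of $a$. Then $a+b+Q$ is a spanning tree exactly when $b/a+Q/a$ is a spanning tree on the $k-i$ contracted vertices. So it suffices to represent the acyclic graphs $b/a$.

For each of the at most $\binom ki$ slices, apply Lemma 2 with direct evaluation of the quadratic form. The parameters are
$$M\le\binom kj,\quad d=\binom{k-i}j,\quad s=\min\{2^j,3^{(k-i)/3}\},\quad T_{\rm q}=\tilde O(s^2),\quad T_{\rm pre}=0,$$
$$m=\big\lceil\min\{m_0,d^{0.709}\}\big\rceil,\qquad\text{where }\ m_0=(8/3)^{k/2}\,2^{-i}.$$

We bound each term of the total cost, using $j\le i$ throughout. First,
$$\binom ki\binom kj s^2\le\binom ki3^{(k-i)/3}\binom kj3^{(k-j)/3}\le(1+3^{1/3})^{2k}\le5.97^k .$$
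Next, the inequality $\binom kr\le(3/2)^k2^r$ gives
$$\binom ki\binom kj m_0^2\le(9/4)^k4^i\,m_0^2=6^k .$$
Since $m\le m_0+1$ and $ms\le m^2+s^2$, these two bounds cover the term $M(T_{\rm q}+ms+m^2)$. Also,
$$\binom ki d^2s\le\binom ki4^{k-i}2^i\le6^k .$$

For the last term, (1) gives
$$\frac dm\,\mathsf M(d,m)=\tilde O\big(d^{3.001}m_0^{-1}+d^{2.825}m_0^{-0.622}+d^{2.385}\big).$$
The third summand covers the case $m_0>d^{0.709}$. By the binomial theorem, $d\le1.84^{k-i}\,0.84^{-j}\le1.84^{k-i}\,0.84^{-i}$. Therefore, for $\alpha,\beta\ge0$,
$$\binom ki d^{\alpha}m_0^{-\beta}\le\Big[(3/8)^{\beta/2}\big(1.84^{\alpha}+2^{\beta}\,0.84^{-\alpha}\big)\Big]^k .$$
For $(\alpha,\beta)=(3.001,1)$, $(2.825,0.622)$ and $(2.385,0)$, the bracket is less than $5.89$, $5.99$ and $5.80$, respectively.

Thus Stage 1 costs $\tilde O(6^k)$ over all pairs $i,j$. The number of surviving sums is
$$\tilde O\Big(\sum_{i,j}\binom ki\binom{k-i}j\Big)=\tilde O(3^k).$$

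**Stage 2: merging.** Apply Lemma 2 to all survivors, now using Lemma 4. The parameters are
$$M=\tilde O(3^k),\quad d=2^k,\quad s=3^{k/3},\quad m=\lceil 2^k/s\rceil,\quad T_{\rm q}=\tilde O(2^k),\quad T_{\rm pre}=\tilde O(4^k).$$
Here $ms+m^2=O(2^k)$, so scanning costs $\tilde O(6^k)$. We have $m\le\lceil d^{0.709}\rceil$, so (1) applies. The remaining terms are $d^2s$, $(d/m)4^k$, $d^{3.001}/m$ and $d^{2.825}m^{-0.622}$. Each is at most $5.79^k$.

Finally, reduce the $\tilde O(2^k)$ selected forests to a small family as in §2.2. ∎

*Proof of 2.* We use the cut vectors of [1,3]. Let $\chi(F)$ be the indicator vector, over $\mathbb F_2$, of the subsets of $U$ that contain $x_0$ and are unions of components of $F$. If $F+Q$ has $c$ components, then $\chi(F)$ and $\chi(Q)$ share $2^{c-1}$ ones. So $\langle\chi(F),\chi(Q)\rangle=1$ exactly when $F+Q$ is connected.

Group the acyclic sums by their number $r$ of edges. Only tests with $k-1-r$ edges can be passed by this group, and for such tests passing is equivalent to connectivity. Hence the greedy basis of the cut vectors represents the group.

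A forest with $r$ edges has $2^{k-r-1}$ ones in its cut vector. So the number of nonzero entries over *all* sums is at most
$$\sum_{i,j}\binom ki\binom kj2^{k-i-j}=(9/2)^k\le2^{\omega k}.$$
List these entries, and apply Lemma 3 to each group $k$ times. With probability at least $1-k4^{-k}\ge1/2$, every group has a successful run. Reduce the union of the outputs as in §2.2. ∎

At a join node of the tree problem, the candidates for state $U$ are exactly the acyclic sums of the two children's traces for $U$. Summing Theorem 5 over all subsets $U$ of the bag gives $\tilde O(7^t)$ and $\tilde O((1+2^\omega)^t)$. This proves the first row of Theorem 1.

*Remark.* The improvement does not depend on (B). Using only $\mathsf M(d,m)=\tilde O(d^2m^{\omega-2})$, and capping $m$ at $d$ in Stage 1, the same estimates give deterministic base $7.28$.

## 6. Joining tours

Let the bag have $k$ vertices. Consider child states $l,r\in\{0,1,2\}^k$ with $l+r\le2$ in every coordinate. Let $P$, $R$ and $S$ be the sets of vertices where $(l,r)$ equals $(1,0)$, $(0,1)$ and $(1,1)$, respectively.

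The left child stores at most $2^{(|P|+|S|)/2}$ matchings $a$ on $P\cup S$. The right child stores at most $2^{(|R|+|S|)/2}$ matchings $b$ on $R\cup S$. Each acyclic sum $a+b$ gives a candidate for state $l+r$, whose trace is a matching on $P\cup R$.

### 6.1 The deterministic join

Fix $l$, $r$ and $a$. Let $P_a\subseteq P$ be the set of vertices that $a$ matches into $S$, and put $h=|P_a|\le|S|$. Every trace arising from $a$ consists of the fixed edges $a[P]$ inside $P$, together with a perfect matching $b'$ on $P_a\cup R$.

It suffices to represent the matchings $b'$. This is clear if $P_a\cup R$ is empty. Otherwise, consider a test $Q$.

- If $Q+a[P]$ contains a cycle, then that cycle misses $P_a\cup R$, so none of these candidates passes.
- If not, the paths of $Q+a[P]$ define a matching $Q'$ on $P_a\cup R$. A candidate passes $Q$ exactly when its $b'$ passes $Q'$.

The algorithm has two stages. Put $\rho=2^{\omega/2}$ and $\theta=\rho/\sqrt2$.

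1. For each $(l,r,a)$, reduce the matchings $b'$. By (2), this costs $\tilde O\big(2^{(|R|+|S|)/2}\,\theta^{|R|+h}\big)$ and leaves at most $2^{(|R|+h)/2}$ candidates.
2. For each output state, reduce all its survivors. By (2), we can charge $\tilde O\big(2^{(|R|+h)/2}\,\theta^{|P|+|R|}\big)$ to each $(l,r,a)$, plus $\tilde O((2+\rho)^k)$ overall.

Now fix $l$ and $a$, and sum each cost over $r$. The sum factorizes.

A vertex with $l=2$ contributes $1$. A vertex with $l=0$ contributes $2+\rho$ in both stages. The vertices with $l=1$ are paired by $a$, and each pair contributes the total $\gamma$ shown below.

| | Both ends in $P$ | Both ends in $S$ | One end in each (two ways) | Total $\gamma$ |
|---|---|---|---|---|
| Stage 1 | $1$ | $2$ | $2\rho$ | $3+2\rho$ |
| Stage 2 | $\rho^2/2$ | $1$ | $2\rho$ | $\rho^2/2+1+2\rho$ |

There are at most $2^{|l^{-1}(1)|/2}$ choices of $a$. So each stage costs, up to polynomial factors,
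$$\sum_l(2+\rho)^{|l^{-1}(0)|}\,(2\gamma)^{|l^{-1}(1)|/2}\le\big(3+\rho+\sqrt{2\gamma}\big)^k .$$
Stage 2 dominates because $\rho\ge2$. The resulting base is
$$3+\rho+\sqrt{\rho^2+4\rho+2}<9.116 .$$
The base in [1] is $5+2\rho=3+\rho+\sqrt{\rho^2+4\rho+4}$, so the improvement is strict for every value of $\omega$.

### 6.2 The randomized join

We use the narrow cuts and random ordering introduced by Nederlof [16].

**Lemma 6.** Order a set $U$ of even size $u\ge2$ uniformly at random. There are vectors $g(a)\in\mathbb F_2^{2^u}$, one for each perfect matching $a$, with two properties:

1. For every $Q$, $\mathrm{ham}(a,Q)$ is a linear function of $g(a)$.
2. For each fixed $a$, the nonzero entries of $g(a)$ can be listed in expected time $\tilde O((3/2)^{u/2})$.

*Proof.* Call a sequence of signs $\pm1$ *narrow* if every odd-length prefix sums to $\pm1$. From a sum of $\pm1$, three of the four pairs of further signs lead to $\pm1$ again. So there are $O(3^{p/2})$ narrow sequences of length $p$. Each has sum in $[-2,2]$.

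A sign assignment *splits* a set of edges if the ends of each edge get opposite signs. Let $g(a)$ indicate the narrow assignments to $U$ that start with $+1$ and split $a$.

**Linearity.** Let $X\in\mathcal X$ be as in (D). Every assignment splitting $X$ is narrow, since exactly one edge leaves each odd prefix. If $a+X$ has $c$ cycles, then exactly $2^{c-1}$ assignments start with $+1$ and split both matchings. Thus $\mathrm{ham}(a,X)=\langle g(a),g(X)\rangle$ over $\mathbb F_2$. Property 1 follows from (D).

**Expected sizes.** Let $\mathcal L_p$ be the set of narrow assignments to the first $p$ vertices that split the edges of $a$ among them. Condition on the set of these vertices. Suppose it contains $e$ edges of $a$, so that $f=p-2e$ edges leave it.

A fixed narrow sequence induces a uniformly random assignment to this set with a prescribed sum in $[-2,2]$. That is the distribution of independent uniform signs, conditioned on an event of probability $u^{-O(1)}$. So the conditional expectation of $|\mathcal L_p|$ is
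$$\tilde O\big(3^{p/2}2^{-e}\big)=\tilde O\big((3/2)^{p/2}\,2^{f/2}\big).$$
For $p=u$, this is $\tilde O((3/2)^{u/2})$.

A uniform $p$-subset arises by choosing vertices independently with probability $p/u$ and conditioning on an event of probability at least $1/(u+1)$. Before conditioning, the edges leave the set independently, each with probability at most $1/2$. Hence
$$\mathbb E\,2^{f/2}\le(u+1)\Big(\frac{1+\sqrt2}2\Big)^{u/2}.$$
Since $\sqrt{3/2}\cdot(1+\sqrt2)/2<3/2$, we get $\mathbb E|\mathcal L_p|=\tilde O((3/2)^{u/2})$ for every $p\le u/2$ as well.

**Listing.** Build $\mathcal L_1,\dots,\mathcal L_{u/2}$ successively, and do the same for the reversed order. An assignment splitting $a$ has total sum zero. It is therefore narrow exactly when its first half and its reversed second half are narrow.

Sort the two final lists by their signs on the edges between the halves. Output the pairs that have opposite signs on all these edges and start with $+1$. Up to polynomial factors, the time is the total size of the lists built plus $|\mathcal L_u|$. ∎

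For each output state, choose one random order and list the vectors $g$ of all candidates. Abort if this takes more than four times the bound on its expected time. Then apply Lemma 3, and reduce its output to a small family by (2). This succeeds with probability at least $1/2$.

The $D^\omega$ terms of Lemma 3 and the final reductions cost $\tilde O((2+2^\omega)^k)$ over all states. The remaining cost is, up to polynomial factors,
$$\sum_{l,r}2^{(|P|+|S|)/2}\,2^{(|R|+|S|)/2}\,(3/2)^{(|P|+|R|)/2}=(5+2\sqrt3)^k .$$
Indeed, the degree pairs $(0,0)$, $(2,0)$ and $(0,2)$ contribute $1$ each. The pair $(1,1)$ contributes $2$, and the pairs $(1,0)$ and $(0,1)$ contribute $\sqrt3$ each. Since $2+2^\omega<5+2\sqrt3$, this completes the proof of Theorem 1. ∎
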